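\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\State}{\mathcal{S}}
\newcommand{\Trans}{\mathbf{T}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\Upd}{\mathcal{U}}
\newcommand{\Algo}{\mathcal{A}}
\newcommand{\Tube}{\mathcal{K}}
\newcommand{\Nbhd}{\mathcal{N}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\Lin}{\mathrm{L}}
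\newcommand{\fs}{\mathbf{s}}
\newcommand{\fm}{\mathbf{m}}
\newcommand{\olr}{\bar\eta}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title{A Short Proof of Local Convergence for\\ Online Recurrent Optimization Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{MO} on local convergence of \emph{real-time recurrent learning} (RTRL), of its preconditioned variants, and of its unbiased approximations. As in their work, all assumptions are local, and time averages replace a probabilistic model of the data.

The original proof cuts time into growing intervals and compares several auxiliary trajectories on each of them. We instead write each update as its linearized average, plus a telescoping term, plus a small remainder. A change of variables then reduces the theorem to a scalar one-step inequality. A single series, which solves a Poisson equation, handles both the motion of the parameter while the system runs and the noise on the Jacobian. The only probabilistic tool is Azuma's inequality.

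The argument also gives a wider range of learning rates. In particular, unbiased approximations of RTRL converge for the same stepsize exponents as RTRL itself.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the problem of learning the parameter $\theta$ of a dynamical system $s_t=\Trans_t(s_{t-1},\theta)$ while the system is running. The RTRL algorithm \citep{WZ} carries along an estimate $J_t$ of the derivative $\partial s_t/\partial\theta$, and uses it to take a gradient step at every time. NoBackTrack \citep{OTC} and UORO \citep{TO} save memory by replacing $J_t$ with a random approximation. Two things set these algorithms apart from stochastic gradient descent. First, $s_t$ and $J_t$ were computed with past values of the parameter, so the update is not a true gradient. Second, an error made on $J_t$ is carried into all later updates.

The main theorem of \citet[Theorem~2.28]{MO} states that these algorithms nevertheless converge, when started near a stable local optimum with a small learning rate. Its proof occupies Sections~4--7 of their paper and goes through several dozen intermediate statements.

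We prove this theorem from one elementary proposition, two lemmas on the dynamical system, and the usual Lyapunov norm. No result of \citet{MO} is used. Some hypotheses are relaxed along the way. Suppose the stepsizes decay like $t^{-b}$, the centered sums of gradients and Hessians grow at most like $t^a$, and the derivatives of the losses grow at most like $t^\gamma$. We obtain local convergence when
\[
\max(a,\gamma)+\gamma<b\le 1,
\]
for both of the following classes:
\begin{enumerate}
\item RTRL and its extensions with general update rules. Here the original theorem requires $b>\max(a,\gamma)+2\gamma$.
\item Unbiased approximations of RTRL. Here it requires $b>\max(a,\frac12+\gamma)+2\gamma$, and so $b>\frac12$ in all cases.
\end{enumerate}

The proof rests on a classical observation. A perturbation of the update direction is harmless if it has the form $z_t-z_{t-1}+o(1)$ with $z_t=o(t^b)$, because a shift of the parameter by $o(1)$ absorbs the telescoping part. Apart from a Taylor remainder, three perturbations separate the algorithm from its linearized average, and each has this form.
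\begin{itemize}
\item \emph{The lag of $(s_t,J_t)$ behind the parameter.} Freeze the parameter, and add up the effect of the present lag on all future updates. Stability makes this series converge. We call its sum the \emph{corrector}. Its increments cancel the lag, and what they leave of the noise on $J_t$ is exactly a martingale difference.
\item \emph{The fluctuations of the data.} Here $z_t$ is made of the partial sums that appear in the definition of a local optimum.
\item \emph{The martingale difference.} Here $z_t$ is a discounted sum, which Azuma's inequality controls.
\end{itemize}
Thus there is no partition of time, no comparison of auxiliary learning trajectories, and no estimate of correlations in the noise.

\paragraph{Related work.}
The setting and the theorem are due to \citet{MO}. From their proof we also keep the view of $(s_t,J_t)$ as a single state that forgets its past, and the use of a Lyapunov norm on the parameter. We know of no other proof of their theorem.

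The techniques we combine are standard. Correctors given by a Poisson equation were brought to stochastic approximation by \citet{MP}; see \citet{BMP}, and the perturbed state methods in \citet{KY}. The closest use is that of \citet{LSS}, who apply a Poisson equation to RTRL for a class of recurrent networks driven by a geometrically ergodic Markov chain. Their result is global, and neither implies nor follows from the theorem considered here. In our setting there is no invariant measure at which to center the Poisson equation. We center it at the trajectory with frozen parameter, and average the data separately. \citet{LM} use Poisson equations with deterministic probing signals.

Splitting a perturbation into a telescoping part and a vanishing part belongs to the sample-path theory of stochastic approximation \citep{WCK96,WCK97}. For linear recursions under rate conditions on time averages, see \citet{KS}. Subtracting a discounted sum of the noise, and bounding it by Azuma's inequality up to an exit time, is done for instance by \citet{Chandak}. It is well known that bounded martingale noise does not call for square-summable stepsizes \citep{Benaim}. Finally, the adapted norms of Section~\ref{sec:contraction} come from hyperbolic dynamics \citep{KH}.

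\paragraph{Structure of the text.}
Section~\ref{sec:setting} defines the algorithms and states the assumptions and the theorem. Section~\ref{sec:examples} gives two examples showing the limits of the statement. The proof is in Sections~\ref{sec:abstract}--\ref{sec:proof}: we treat an abstract recursion, build the corrector, and then show that the algorithms follow the abstract recursion. Appendix~\ref{sec:lyapunov} recalls the Lyapunov norm. Appendix~\ref{sec:common}, which the proof does not use, is a complement on the order of quantifiers.

\section{RTRL Algorithms and the Convergence Theorem}
\label{sec:setting}

\subsection{Formal Definitions}

The parameter space $\Theta$ and the state spaces $\State_t$, $t\ge0$, are finite-dimensional Euclidean spaces. The dimension of $\State_t$ need not be bounded. Spaces $\Lin(\cdot,\cdot)$ of linear maps carry the operator norm, and pairs $(s,\theta)$ the maximum norm.

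\begin{definition}[System, losses and update rules]
For each $t\ge1$ we are given a $C^2$ transition operator $\Trans_t\colon\State_{t-1}\times\Theta\to\State_t$, a $C^2$ loss $\Loss_t\colon\State_t\to\R$, a $C^1$ update rule $\Upd_t\colon\Lin(\Theta,\R)\times\State_t\times\Theta\to\Theta$, and a parameter update operator $\Phi_t\colon\Theta\times\Theta\to\Theta$.
\end{definition}

These maps contain the data, which are regarded as fixed.

\begin{definition}[Exact and imperfect RTRL algorithms]
A \emph{run} with stepsizes $(\eta_t)$, errors $E_t\in\Lin(\Theta,\State_t)$ and initial condition $(\theta_0,s_0,J_0)\in\Theta\times\State_0\times\Lin(\Theta,\State_0)$ is the sequence defined for $t\ge1$ by
\[
\left\{
\begin{aligned}
s_t&=\Trans_t(s_{t-1},\theta_{t-1}),\\
J_t&=\partial_s\Trans_t(s_{t-1},\theta_{t-1})\,J_{t-1}+\partial_\theta\Trans_t(s_{t-1},\theta_{t-1})+E_t,\\
v_t&=\Upd_t\bigl(\partial_s\Loss_t(s_t)\,J_t,\;s_t,\;\theta_{t-1}\bigr),\\
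\theta_t&=\Phi_t(\theta_{t-1},\eta_tv_t).
\end{aligned}
\right.
\]
The algorithm is \emph{exact} if $E_t=0$ for all $t$, and \emph{imperfect} if the $E_t$ are random.
\end{definition}

Exact algorithms are the ``extended RTRL algorithms'' of \citet{MO}. RTRL itself uses the \emph{plain updates} $\Upd_t(g,s,\theta)=g^\top$ and $\Phi_t(\theta,u)=\theta-u$.

\subsection{Assumptions}

Fix $\theta^*\in\Theta$ and $s_0^*\in\State_0$. The trajectory with frozen parameter $\theta$ is given by $\fs_0(\theta)=s_0^*$ and $\fs_t(\theta)=\Trans_t(\fs_{t-1}(\theta),\theta)$. The update direction along it is the $C^1$ map
\[
F_t(\theta):=\Upd_t\bigl(\partial_\theta(\Loss_t\circ\fs_t)(\theta),\;\fs_t(\theta),\;\theta\bigr).
\]
With plain updates, $F_t$ is the gradient of the loss at time $t$, and its derivative $F_t'$ is the Hessian. The \emph{target trajectory} is $s_t^*:=\fs_t(\theta^*)$.

We also fix exponents $0<a<1$ and $0\le\gamma<1$, and constants $r_0,\kappa>0$. A pair $(s,\theta)\in\State_t\times\Theta$ is \emph{near the target} if it lies within $r_0$ of $(s_t^*,\theta^*)$. The bounds below are required for all $t$.

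\begin{assumption}[Local optimum]
\label{hyp:opt}
There is a matrix $\Lambda$, all of whose eigenvalues have positive real part, such that
\[
\sum_{p=1}^tF_p(\theta^*)=O(t^a),\qquad\sum_{p=1}^t\bigl(F_p'(\theta^*)-\Lambda\bigr)=O(t^a).
\]
\end{assumption}

\begin{assumption}[Stability of the target trajectory]
\label{hyp:stable}
Let $A_t:=\partial_s\Trans_t(s_{t-1}^*,\theta^*)$. There are an integer $h\ge1$ and $\alpha\in(0,1)$ such that $\norm{A_{t+h}\cdots A_{t+1}}\le1-\alpha$.
\end{assumption}

\begin{assumption}[Update rules]
\label{hyp:update}
For all $g$, and all $(s,\theta)$ near the target,
\[
\norm{\partial_g\Upd_t(g,s,\theta)}\le\kappa,\qquad
\norm{\partial_{(s,\theta)}\Upd_t(g,s,\theta)}\le\kappa(1+\norm g),\qquad
\norm{\Upd_t(0,s_t^*,\theta^*)}\le\kappa t^\gamma.
\]
On the set where $\norm{\theta-\theta^*}\le r_0$ and $\norm u\le r_0$, the map $\Phi_t$ is continuous and satisfies $\norm{\Phi_t(\theta,u)-\theta+u}\le\kappa\norm u^2$.
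\end{assumption}

\begin{assumption}[Errors, for imperfect algorithms only]
\label{hyp:errors}
Each $\Upd_t$ is affine in its first argument. For some filtration $(\Filt_t)$, the initial condition is $\Filt_0$-measurable, $E_t$ is $\Filt_t$-measurable, and almost surely
\[
\mathbb E[E_t\mid\Filt_{t-1}]=0,\qquad
\norm{E_t}\le\phi\bigl(\norm{J_{t-1}},\norm{\partial_{(s,\theta)}\Trans_t(s_{t-1},\theta_{t-1})}\bigr).
\]
Here the \emph{gauge} $\phi\colon\R_+^2\to\R_+$ is a fixed function, bounded on compact sets, with $\sup_{y\le Y}\phi(x,y)=o(x)$ as $x\to\infty$ for every $Y$.
\end{assumption}

We use the gauge only through the following consequence: for all $\delta,Y>0$ there is a constant $C$ such that
\begin{equation}
\label{eq:gauge}
\norm{E_t}\le\delta\norm{J_{t-1}}+C\quad\text{whenever}\quad\norm{\partial_{(s,\theta)}\Trans_t(s_{t-1},\theta_{t-1})}\le Y.
\end{equation}

\begin{assumption}[Smoothness]
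\label{hyp:smooth}
We have $\norm{\partial_{(s,\theta)}\Trans_t(s_{t-1}^*,\theta^*)}\le\kappa$ and $\norm{\partial_s\Loss_t(s_t^*)}\le\kappa t^\gamma$. Near the target, $\norm{\partial^2_{(s,\theta)}\Trans_t}\le\kappa$ and $\norm{\partial_s^2\Loss_t}\le\kappa t^\gamma$.
\end{assumption}

\begin{assumption}[Equicontinuity]
\label{hyp:equi}
$\sup_t\norm{F_t'(\theta)-F_t'(\theta^*)}\to0$ as $\theta\to\theta^*$.
\end{assumption}

\begin{assumption}[Stepsizes]
\label{hyp:steps}
We have $\eta_t=\olr\,t^{-b}(1+\omega_t)$, where $\olr>0$ is the \emph{overall learning rate}, $\omega_t=o(t^{-\gamma})$ is a fixed sequence, and $\max(a,\gamma)+\gamma<b\le1$.
\end{assumption}

\subsection{The Convergence Theorem}

\begin{theorem}[Local convergence of exact and imperfect RTRL algorithms]
\label{thm:main}
Under Assumptions~\ref{hyp:opt}--\ref{hyp:steps}, there is a neighborhood $\Nbhd$ of $(\theta^*,s_0^*,0)$ with the following properties.
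\begin{enumerate}
\item For an exact algorithm, there is $\olr_{\mathrm{conv}}>0$ such that, if $\olr<\olr_{\mathrm{conv}}$, every run started in $\Nbhd$ satisfies $\theta_t\to\theta^*$.
\item For an imperfect algorithm and any $\eps>0$, there is $\olr_{\mathrm{conv}}>0$ such that, if $\olr<\olr_{\mathrm{conv}}$, every run started in $\Nbhd$ satisfies $\theta_t\to\theta^*$ with probability greater than $1-\eps$.
\end{enumerate}
Both $\Nbhd$ and $\olr_{\mathrm{conv}}$ depend on the errors only through the gauge.
\end{theorem}

\subsection{Discussion: Comparison with the Original Statement}

The hypotheses of \citet[Sections~2.4--2.5]{MO} imply ours, for $r_0$ small and $\kappa$ large. Besides a narrower range for $b$, they ask that $(\eta_t)$ be non-increasing, that the second-order term of $\Phi_t$ be Lipschitz, and, for imperfect algorithms, that $\Upd_t$ be linear rather than affine in $g$. Their corollaries on momentum, adaptive preconditioning, NoBackTrack and UORO are obtained by checking these hypotheses, and we do not repeat those checks. Nor do we treat their separate theorem on truncated backpropagation through time.

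In part~2, the probability refers to one run, and the bound is uniform over initial conditions. This is what is proved in \citet[Section~7.5]{MO}, although their statement mentions the probability before the initial condition. One cannot in general ask for a single event on which all runs converge, since the errors may depend on the run (Example~\ref{ex:quantifiers}). When all runs share the same errors, such an event does exist throughout the original range of exponents (Appendix~\ref{sec:common}).

\section{Two Examples}
\label{sec:examples}

In both examples, $\State_t=\Theta$, $\Trans_t(s,\theta)=\theta$, $\Phi_t(\theta,u)=\theta-u$, $\theta^*=0$ and $\Lambda=\id$.

\begin{example}[The threshold on $b$ cannot be lowered when $a=\gamma$]
Let $\Theta=\mathbb C\simeq\R^2$ and $0<a=\gamma<\frac12$. Take $\Loss_t(s)=t^\gamma|s|^2/2$ and $\Upd_t(g,s,\theta)=(t^{-\gamma}+(-1)^t\mathrm i)\,g^\top$. Then $F_t(\theta)=(1+(-1)^t\mathrm i\,t^\gamma)\,\theta$, and all assumptions on the system hold. The exact algorithm gives
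\[
|\theta_t|^2=\bigl((1-\eta_t)^2+\eta_t^2t^{2\gamma}\bigr)\,|\theta_{t-1}|^2.
\]
If $\eta_t=\olr\,t^{-b}$ with $0<b<2\gamma$, this factor is positive and eventually exceeds $1+\eta_t$. So $|\theta_t|\to\infty$ for every $\theta_0\ne0$ and every $\olr>0$.
\end{example}

\begin{example}[The good event may depend on the initial condition]
\label{ex:quantifiers}
Let $\Theta=\R$ and $\Loss_t(s)=s^2/2+(-1)^ts$, with plain updates and $\eta_t=\olr/t$. Let $E_t=(-1)^{\lfloor2^t\theta_0\rfloor}\chi_t$, where the $\chi_t$ are independent uniform signs. Every run satisfies our assumptions, and those of \citet{MO}, with $\gamma=0$. Here $v_t=(1+E_t)(\theta_{t-1}+(-1)^t)$. Almost surely, every neighborhood of $0$ contains a point $\theta_0$ whose binary digits make $E_t=(-1)^t$ for all large $t$. For that run, $v_t$ eventually alternates between $0$ and $2(\theta_{t-1}+1)$, so $\theta_t\to-1$.
\end{example}

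\section{Convergence of an Abstract Recursion}
\label{sec:abstract}

From now on we translate $\Theta$ so that $\theta^*=0$, we assume $\olr\le1$, and we write $\nu_t:=\olr\,t^{-b}$. We equip $\Theta$ with the Euclidean norm of Lemma~\ref{lem:lyapunov}. It provides $\lambda>0$ such that
\begin{equation}
\label{eq:lyapunov}
\norm{\id-\nu\Lambda}\le1-2\lambda\nu\qquad\text{for all small enough }\nu>0.
\end{equation}

\begin{proposition}[Telescoping perturbations are harmless]
\label{prop:abstract}
Let $r>0$, and let $(\eps_t)_{t\ge0}$ be nonnegative numbers tending to $0$. For all small enough $\olr$, the following holds. Let $(\theta_t)$ be any sequence with $\norm{\theta_0}\le r/2$, and let $\tau:=\inf\{t:\norm{\theta_t}>r\}$. Suppose there are vectors $z_t$ (for $t\ge0$) and $e_t$ (for $t\ge1$) such that, as long as $t\le\tau$,
\begin{gather*}
\theta_t=\theta_{t-1}-\nu_t\,(\Lambda\theta_{t-1}+z_t-z_{t-1}+e_t),\\
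\norm{z_t}\le\eps_t\,(t+1)^b,\qquad\norm{e_t}\le\lambda\norm{\theta_{t-1}}+\eps_t.
\end{gather*}
Then $\tau=\infty$ and $\theta_t\to0$.
\end{proposition}

\begin{proof}
Set $y_t:=\theta_t+\nu_{t+1}z_t$, so that $\norm{y_t-\theta_t}\le\olr\,\eps_t$. For $1\le t\le\tau$, the recursion becomes
\[
y_t=(\id-\nu_t\Lambda)\,y_{t-1}+\nu_t\Lambda(y_{t-1}-\theta_{t-1})-\nu_te_t-(\nu_t-\nu_{t+1})z_t.
\]
Since $b\le1$, we have $0\le\nu_t-\nu_{t+1}\le\nu_t/(t+1)$, and the last term has norm at most $\nu_t\eps_t$. For small $\olr$, \eqref{eq:lyapunov} then gives
\[
\norm{y_t}\le(1-\lambda\nu_t)\norm{y_{t-1}}+\nu_t\eps_t',\qquad\eps_t':=(\norm\Lambda+\lambda)\,\eps_{t-1}+2\eps_t\to0.
\]
Subtract any $\delta>0$ and take positive parts:
\begin{equation}
\label{eq:scalar}
(\norm{y_t}-\delta)_+\le(1-\lambda\nu_t)\,(\norm{y_{t-1}}-\delta)_++\olr\,(\eps_t'-\lambda\delta)_+.
\end{equation}
The last term vanishes for all but finitely many $t$. Iterating with $\delta=r/2$, we find for $t\le\tau$
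\[
\norm{\theta_t}\le\frac r2+\olr\,\Bigl(2\sup_k\eps_k+\sum_{k\ge1}(\eps_k'-\lambda r/2)_+\Bigr).
\]
This is at most $r$ for small $\olr$, so $\tau$ cannot be finite. Hence \eqref{eq:scalar} holds for all $t$ and all $\delta>0$. As $\sum\nu_t=\infty$, it gives $(\norm{y_t}-\delta)_+\to0$. Thus $y_t\to0$ and $\theta_t\to0$.
\end{proof}

\section{Controlling the State and the Jacobian near the Target}
\label{sec:control}

In the rest of the text, $C$ denotes a constant, and $O(\cdot)$ and $o(\cdot)$ denote bounds by deterministic sequences. None of these depends on $\olr$ or on the run.

Write $m=(s,J)$ and define
\begin{align*}
\Algo_t(m,\theta)&:=\bigl(\Trans_t(s,\theta),\;\partial_s\Trans_t(s,\theta)\,J+\partial_\theta\Trans_t(s,\theta)\bigr),\\
V_t(m,\theta)&:=\Upd_t\bigl(\partial_s\Loss_t(s)\,J,\;s,\;\theta\bigr).
\end{align*}
Along a run, $m_t=\Algo_t(m_{t-1},\theta_{t-1})+(0,E_t)$ and $v_t=V_t(m_t,\theta_{t-1})$.

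\subsection{Contraction in One Step}
\label{sec:contraction}

Assumption~\ref{hyp:stable} gives contraction after $h$ steps. A change of norms turns this into contraction at every step.

\begin{lemma}[Invariant sets and contraction]
\label{lem:contraction}
There are norms on the spaces $\State_t\times\Lin(\Theta,\State_t)$, neighborhoods $\Tube_t$ of $(s_t^*,0)$ of diameter at most $C$, a closed ball $B\subset\Theta$ of radius $r_1\in(0,r_0]$ around $0$, and $q\in(0,1)$, such that for all $t\ge1$:
\begin{enumerate}
\item $\Algo_t$ maps $\Tube_{t-1}\times B$ into $\Tube_t$. Along a run, $(m_{t-1},\theta_{t-1})\in\Tube_{t-1}\times B$ implies $m_t\in\Tube_t$.
\item On $\Tube_{t-1}\times B$, we have $\norm{\Algo_t(m,\theta)-\Algo_t(m',\theta')}\le q\norm{m-m'}+C\norm{\theta-\theta'}$.
\item On $\Tube_t\times B$, the map $V_t$ is bounded by $Ct^\gamma$ and is $Ct^\gamma$-Lipschitz.
\end{enumerate}
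\end{lemma}

\begin{proof}
Let $\mu:=(1-\alpha)^{1/h}$. Assumption~\ref{hyp:stable} and the bound $\norm{A_t}\le\kappa$ give $\norm{A_{t+j}\cdots A_{t+1}}\le C\mu^j$. So the norms
\[
|x|_t:=\sup_{j\ge0}\,\mu^{-j}\norm{A_{t+j}\cdots A_{t+1}x},\qquad x\in\State_t,
\]
satisfy $\norm x\le|x|_t\le C\norm x$ and $|A_tx|_t\le\mu\,|x|_{t-1}$. We adopt these norms, and denote them again by $\norm\cdot$. The new norms on $\State_t$ and $\Theta$ are equivalent to the old ones uniformly in $t$. Hence \eqref{eq:gauge} and Assumptions~\ref{hyp:opt}, \ref{hyp:update}, \ref{hyp:smooth} and~\ref{hyp:equi} remain true after adjusting $r_0$ and $\kappa$. Moreover, now $\norm{A_t}\le\mu$.

Put $\delta:=(1-\mu)/3$ and $q:=\mu+2\delta=1-\delta$. Let $C_1\ge1$ bound the first and second derivatives of all the $\Trans_t$ near the target, and put $\sigma:=\min(r_0,\delta/C_1)$. On the ball of radius $\sigma$ around $(s_{t-1}^*,0)$ we have $\norm{\partial_s\Trans_t}\le\mu+\delta$, and therefore
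\begin{equation}
\label{eq:state}
\norm{\Trans_t(s,\theta)-\Trans_t(s',\theta')}\le(\mu+\delta)\norm{s-s'}+C_1\norm{\theta-\theta'}.
\end{equation}
When $(s_{t-1},\theta_{t-1})$ is in this ball, \eqref{eq:gauge} gives $\norm{E_t}\le\delta\norm{J_{t-1}}+C_2$ for some constant $C_2$. So, with or without the error, $\norm{J_t}\le q\norm{J_{t-1}}+C_1+C_2$. Together with \eqref{eq:state} at $(s',\theta')=(s_{t-1}^*,0)$, this proves the first claim for
\[
r_1:=\frac{\delta\sigma}{C_1},\qquad R:=\frac{C_1+C_2}\delta,\qquad\Tube_t:=\{(s,J):\norm{s-s_t^*}\le\sigma,\ \norm J\le R\}.
\]

On $\Tube_{t-1}\times B$, the second components of $\Algo_t(m,\theta)$ and $\Algo_t(m',\theta')$ differ by at most
\[
(\mu+\delta)\norm{J-J'}+C_1(R+1)\bigl(\norm{s-s'}+\norm{\theta-\theta'}\bigr).
\]
With \eqref{eq:state}, this proves the second claim for the norm $\norm{(s,J)}:=\norm s+\frac{\delta}{C_1(R+1)}\norm J$.

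Finally, by Assumption~\ref{hyp:smooth}, the map $(s,J)\mapsto g=\partial_s\Loss_t(s)J$ is bounded by $Ct^\gamma$ and is $Ct^\gamma$-Lipschitz on $\Tube_t$. By Assumption~\ref{hyp:update},
\[
\norm{\Upd_t(g,s,\theta)-\Upd_t(g',s',\theta')}\le\kappa\norm{g-g'}+\kappa(1+\norm g)\,\norm{(s,\theta)-(s',\theta')}.
\]
So $V_t$ is $Ct^\gamma$-Lipschitz. It is bounded by $Ct^\gamma$ because $V_t((s_t^*,0),0)=\Upd_t(0,s_t^*,0)$ is.
\end{proof}

\subsection{The Corrector}

For $p\ge t$, let $\Algo_{t:p}(\cdot,\theta):=\Algo_p(\cdot,\theta)\circ\dots\circ\Algo_{t+1}(\cdot,\theta)$ be the evolution with frozen parameter and no errors. For $t\ge0$ and $(m,\theta)\in\Tube_t\times B$, define the \emph{corrector}
\begin{equation}
\label{eq:corrector}
Q_t(m,\theta):=\sum_{p>t}\Bigl(V_p\bigl(\Algo_{t:p}(m,\theta),\theta\bigr)-F_p(\theta)\Bigr).
\end{equation}

\begin{lemma}[Properties of the corrector]
\label{lem:corrector}
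Let $0<\beta<1$. The series converges, and $Q_t$ is bounded by $C(t+1)^\gamma$ and is $\beta$-H\"older with constant $C_\beta(t+1)^\gamma$. For $t\ge1$ and $(m,\theta)\in\Tube_{t-1}\times B$, it satisfies the Poisson equation
\begin{equation}
\label{eq:poisson}
(V_t+Q_t)\bigl(\Algo_t(m,\theta),\theta\bigr)=F_t(\theta)+Q_{t-1}(m,\theta).
\end{equation}
If the update rules are affine in $g$, then $V_t+Q_t$ is affine in $J$.
\end{lemma}

\begin{proof}
Iterating Lemma~\ref{lem:contraction} gives
\begin{equation}
\label{eq:iterate}
\norm{\Algo_{t:p}(m,\theta)-\Algo_{t:p}(m',\theta')}\le q^{p-t}\norm{m-m'}+C\norm{\theta-\theta'}.
\end{equation}
Let $\fm_t(\theta):=\Algo_{0:t}((s_0^*,0),\theta)\in\Tube_t$. By the chain rule, $\fm_t(\theta)=(\fs_t(\theta),\partial_\theta\fs_t(\theta))$, so that
\[
F_p(\theta)=V_p(\fm_p(\theta),\theta)=V_p\bigl(\Algo_{t:p}(\fm_t(\theta),\theta),\theta\bigr).
\]
Apply \eqref{eq:iterate} and the Lipschitz bound on $V_p$. With the first expression for $F_p$, they show that the term of index $p$ in \eqref{eq:corrector} is $Cp^\gamma$-Lipschitz in $(m,\theta)$. With the second, they show that it is bounded by $Cp^\gamma q^{p-t}$. Between two points at distance $\ell$, this term therefore varies by at most
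\[
Cp^\gamma\min(q^{p-t},\ell)\le Cp^\gamma q^{(1-\beta)(p-t)}\ell^\beta.
\]
Summing over $p>t$, with $p^\gamma\le(t+1)^\gamma(p-t)^\gamma$, gives both bounds on $Q_t$.

Equation~\eqref{eq:poisson} is obtained by splitting off the first term of $Q_{t-1}$. For the last claim, the first component of $\Algo_{t:p}((s,J),\theta)$ does not depend on $J$, and the second is affine in $J$. Each $V_p$ is affine in $J$, hence so is each term of the series.
\end{proof}

\section{Proving Convergence of Exact and Imperfect Algorithms}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Assumption~\ref{hyp:equi}, choose $0<r\le r_1/2$ such that $\norm{F_t'(\theta)-F_t'(0)}\le\lambda$ for all $t$ and all $\norm\theta\le r$. Let
\[
\Nbhd:=\{\theta:\norm\theta\le r/2\}\times\Tube_0.
\]
Consider a run started in $\Nbhd$, and let $\tau:=\inf\{t:\norm{\theta_t}>r\}$. We check the hypothesis of Proposition~\ref{prop:abstract}. Unless stated otherwise, $t$ is an integer with $1\le t\le\tau$.

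\medskip\noindent\textbf{Splitting the update.}
By Lemma~\ref{lem:contraction}, $m_t\in\Tube_t$ and $v_t=O(t^\gamma)$, so $\norm{\eta_tv_t}\le C\olr\,t^{\gamma-b}$. For small $\olr$, the assumption on $\Phi_t$ applies and gives
\begin{equation}
\label{eq:step}
\norm{\theta_t-\theta_{t-1}}\le C\olr\,t^{\gamma-b}\le r,\qquad\theta_t=\theta_{t-1}-\nu_t\bigl(v_t+o(1)\bigr),
\end{equation}
where the $o(1)$ is $O(|\omega_t|\,t^\gamma+t^{2\gamma-b})$. In particular $\theta_t\in B$, even for $t=\tau$. Define
\begin{align*}
\xi_t&:=(V_t+Q_t)(m_t,\theta_{t-1})-(V_t+Q_t)\bigl(\Algo_t(m_{t-1},\theta_{t-1}),\theta_{t-1}\bigr),\\
\rho_t&:=F_t(\theta_{t-1})-F_t(0)-F_t'(0)\,\theta_{t-1}.
\end{align*}
Then $\norm{\xi_t}\le Ct^\gamma$, and $\norm{\rho_t}\le\lambda\norm{\theta_{t-1}}$ by the choice of $r$. We have the identity
\begin{equation}
\label{eq:split}
v_t=\Lambda\theta_{t-1}+\rho_t
+\underbrace{v_t-F_t(\theta_{t-1})-\xi_t}_{\text{lag}}
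+\underbrace{F_t(0)+(F_t'(0)-\Lambda)\,\theta_{t-1}}_{\text{data}}
+\underbrace{\xi_t}_{\text{noise}}.
\end{equation}
Call a sequence \emph{negligible} if it equals $z_t-z_{t-1}+o(1)$ for some $z_t=o((t+1)^b)$. We show that the three marked terms are negligible.

\medskip\noindent\textbf{The lag.}
By \eqref{eq:poisson}, this term equals $Q_{t-1}(m_{t-1},\theta_{t-1})-Q_t(m_t,\theta_{t-1})$. Since $b>2\gamma$, we can choose $\beta<1$ with $\beta(b-\gamma)>\gamma$. By Lemma~\ref{lem:corrector} and \eqref{eq:step},
\[
Q_t(m_t,\theta_t)-Q_t(m_t,\theta_{t-1})=O\bigl(t^{\gamma-\beta(b-\gamma)}\bigr)=o(1).
\]
So the lag is negligible, with $z_t=-Q_t(m_t,\theta_t)=O((t+1)^\gamma)$.

\medskip\noindent\textbf{The data.}
This term equals $G_t(\theta_{t-1})-G_{t-1}(\theta_{t-1})$, where
\[
G_t(\theta):=\sum_{p=1}^t\bigl(F_p(0)+(F_p'(0)-\Lambda)\,\theta\bigr).
\]
By Assumption~\ref{hyp:opt}, $G_t$ is an affine map with coefficients $O(t^a)$. Hence $G_t(\theta_t)-G_t(\theta_{t-1})=O(t^{a+\gamma-b})=o(1)$. So this term is negligible, with $z_t=G_t(\theta_t)=O(t^a)$.

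\medskip\noindent\textbf{The noise.}
For an exact algorithm, $\xi_t=0$. For an imperfect one, let $\Gamma_t(s,\theta)$ be the linear part of the affine map $J\mapsto(V_t+Q_t)((s,J),\theta)$. Then
\[
\xi_t=\Gamma_t(s_t,\theta_{t-1})\,E_t.
\]
Set $\xi_t:=0$ for $t>\tau$. The event $\{t\le\tau\}$ is in $\Filt_{t-1}$, and on it, $\theta_{t-1}$ and $s_t=\Trans_t(s_{t-1},\theta_{t-1})$ are $\Filt_{t-1}$-measurable. So $(\xi_t)_{t\ge1}$ is a martingale difference sequence. For all $t\ge1$, define
\[
Z_t:=(1-t^{-b})Z_{t-1}+\xi_t,\qquad Z_0:=0.
\]
Thus $Z_t=\sum_{k\le t}\pi_{k,t}\,\xi_k$, with deterministic weights $\pi_{k,t}=\prod_{k<j\le t}(1-j^{-b})\le(1-t^{-b})^{t-k}$. In particular $\sum_k\pi_{k,t}^2\le t^b$.

Let $d:=\dim\Theta$. The inequality of \citet{Azuma}, applied to each coordinate, states that martingale differences $X_k\in\Theta$ with deterministic bounds $\norm{X_k}\le c_k$ satisfy
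\begin{equation}
\label{eq:azuma}
\mathbb P\Bigl(\Bigl\lVert\sum_{k\le t}X_k\Bigr\rVert>x\Bigr)\le2d\,\exp\Bigl(-\frac{x^2}{2d\sum_{k\le t}c_k^2}\Bigr)\qquad\text{for all }x>0.
\end{equation}
Choose $c$ with $b/2+\gamma<c<b$. Applying \eqref{eq:azuma} to each $Z_t$, we get for $M>0$
\[
\mathbb P\bigl(\exists t\ge1:\ \norm{Z_t}>Mt^c\bigr)\le2d\sum_{t\ge1}\exp\bigl(-M^2\,t^{2c-b-2\gamma}/C\bigr).
\]
By dominated convergence, this is less than $\eps$ for some $M=M(\eps)$ that depends neither on $\olr$ nor on the run. Outside this event, $\xi_t=Z_t-Z_{t-1}+t^{-b}Z_{t-1}$ is negligible, with $z_t=Z_t$ and with bounds depending on $M$.

\medskip\noindent\textbf{Conclusion.}
Insert \eqref{eq:split} into \eqref{eq:step}, and let $z_t$ now be the sum of the three sequences found above. We obtain
\[
\theta_t=\theta_{t-1}-\nu_t\bigl(\Lambda\theta_{t-1}+z_t-z_{t-1}+\rho_t+o(1)\bigr),\qquad z_t=o((t+1)^b),
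\]
for all $t\le\tau$. This holds surely for an exact algorithm, and with probability greater than $1-\eps$ for an imperfect one. The $o(\cdot)$ bounds do not depend on $\olr$ or on the run, so Proposition~\ref{prop:abstract} applies with a single sequence $(\eps_t)$. For small enough $\olr$, it gives $\tau=\infty$ and $\theta_t\to0$.
\end{proof}

\appendix

\section{The Lyapunov Norm of a Positive-Stable Matrix}
\label{sec:lyapunov}

We include the proof of this classical fact for completeness.

\begin{lemma}[Lyapunov norm]
\label{lem:lyapunov}
If all eigenvalues of $\Lambda$ have positive real part, then \eqref{eq:lyapunov} holds for some Euclidean norm on $\Theta$ and some $\lambda>0$.
\end{lemma}

\begin{proof}
Since $e^{-u\Lambda}$ decays exponentially, $\langle x,y\rangle:=\int_0^\infty(e^{-u\Lambda}x)^\top e^{-u\Lambda}y\,\mathrm du$ is an inner product. Let $\norm\cdot$ be its norm. Integrating the derivative of $(e^{-u\Lambda}x)^\top e^{-u\Lambda}x$ gives $2\langle x,\Lambda x\rangle=x^\top x$, which is at least $5\lambda\norm x^2$ for some $\lambda>0$. When $\nu\norm\Lambda^2\le\lambda$, it follows that
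\[
\norm{x-\nu\Lambda x}^2\le(1-5\lambda\nu+\nu^2\norm\Lambda^2)\norm x^2\le(1-2\lambda\nu)^2\norm x^2.\qedhere
\]
\end{proof}

\section{One Error Sequence for All Initial Conditions}
\label{sec:common}

This appendix is not needed for Theorem~\ref{thm:main}. Its condition on $b$ holds throughout the range that \citet{MO} allow for imperfect algorithms.

\begin{proposition}[Simultaneous convergence]
In part~2 of Theorem~\ref{thm:main}, suppose that $b>\frac12+2\gamma$. Suppose also that all runs started in $\Nbhd$ use the same errors $(E_t)$, and satisfy the gauge bound outside a common null set. Then, for small enough $\olr$, there is an event of probability greater than $1-\eps$ on which all these runs converge to $\theta^*$.
\end{proposition}

\begin{proof}
Only the noise step of Section~\ref{sec:proof} is probabilistic. So it suffices to make $\xi_t$ negligible for all runs on one event.

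Let $\tau^\circ$ be the exit time of one fixed run. The $E_t^\circ:=E_t\mathbf 1_{t\le\tau^\circ}$ are martingale differences bounded by $2R$. By Section~\ref{sec:proof}, for small $\olr$ we have $\tau^\circ=\infty$, hence $E^\circ=E$, with probability greater than $1-\eps/2$.

Choose $c$ and $\beta<1$ with $\frac12+\gamma<c<\beta(b-\gamma)$. By Lemmas~\ref{lem:contraction} and~\ref{lem:corrector}, $\Gamma_t$ is bounded by $Ct^\gamma$ and is $\beta$-H\"older with constant $Ct^\gamma$. For $\theta\in B$, define the martingale
\[
N_t(\theta):=\sum_{p=1}^t\Gamma_p(\fs_p(\theta),\theta)\,E_p^\circ.
\]
Let $D_t$ be a $t^{-2/\beta}$-net of $B$ with $O(t^{2d/\beta})$ points. By \eqref{eq:azuma}, the bounds
\[
\norm{N_t(\theta)}\le Mt^c,\qquad\norm{N_t(\theta)-N_t(\theta')}\le Mt^c\norm{\theta-\theta'}^\beta
\]
hold for all $t$ and all $\theta,\theta'\in D_t$, except with probability at most $C\sum_tt^{4d/\beta}\exp(-M^2t^{2c-1-2\gamma}/C)$. Fix $M$ so that this is less than $\eps/2$, and work on the event where these bounds hold and $E^\circ=E$.

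Take any run and $t\le\tau$. Moving a point of $B$ to its nearest point in $D_t$ changes $N_t$ by $O(t^{1+\gamma}\,t^{-2})=o(1)$. With \eqref{eq:step}, this yields $N_t(\theta_t)=O(t^c)$ and $N_t(\theta_t)-N_t(\theta_{t-1})=o(1)$. Next, let $\Delta_t:=\norm{s_t-\fs_t(\theta_{t-1})}$. By \eqref{eq:state}, \eqref{eq:iterate} and \eqref{eq:step}, we have $\Delta_t\le q\Delta_{t-1}+Ct^{\gamma-b}$ for $t\ge2$, so $\Delta_t=O(t^{\gamma-b})$. Therefore
\[
\xi_t=N_t(\theta_{t-1})-N_{t-1}(\theta_{t-1})+O(t^\gamma\Delta_t^\beta)=N_t(\theta_t)-N_{t-1}(\theta_{t-1})+o(1),
\]
which is negligible since $c<b$.
\end{proof}

\end{document}
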